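\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hist}{\mathbf{H}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\Elect}{\mathsf{Elect}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Elementary Extractors for Small-Space Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

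\begin{document}
\maketitle

\begin{abstract}
Chattopadhyay and Goodman (FOCS'21) constructed extractors with polynomially
small error for space $s$ sources on $n$ bits with min-entropy
$k\geq s\cdot\polylog(n)$. Their proof is a recursive reduction to affine
sources, followed by the affine extractor of Li (FOCS'16). We give a short,
self-contained proof of their theorem, in which both steps are simpler.
\begin{enumerate}
\item The reduction becomes one stopping rule and one union bound. The
dimension it achieves also improves, from $\Omega(k/(s\log(2n/k)))$ to
$\Omega(k/(s+\log(2n/k)))$.
\item The affine extractor is built from scratch, with linear algebra and
inclusion--exclusion. It needs no flip-flop, no Ajtai--Linial function, and no
theorem on fooling $\mathsf{AC}^0$.
\end{enumerate}
\end{abstract}

\section{Introduction}

An extractor turns one sample of a defective random source into nearly uniform
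bits. We measure the randomness of a source $\X$ by its min-entropy
$H_\infty(\X)=-\log\max_x\Pr[\X=x]$.

\begin{definition}[Extractor]
We call $\Ext:\zo^n\to\zo^m$ an \emph{extractor with error $\epsilon$} for a
class of sources if, for each $\X$ in the class, $\Ext(\X)$ is within
statistical distance $\epsilon$ of uniform. It is \emph{explicit} if it can be
computed in time $\poly(n)$.
\end{definition}

\paragraph{Samplable sources}
No function extracts from all sources of high min-entropy, so the class must
be restricted. Trevisan and Vadhan \cite{TV00} proposed to limit the resources
of the process that samples the source. Kamp, Rao, Vadhan and Zuckerman
\cite{KRVZ11} took this resource to be memory.

\begin{definition}[Small-space source]
Take a directed graph with layers $0,\dots,n$ of at most $2^s$ vertices each.
Every edge goes from one layer to the next, and carries a bit and a transition
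probability. The $n$ bits read along a random walk from a fixed vertex of
layer $0$ form a \emph{space $s$ source}.
\end{definition}

The extractors of \cite{KRVZ11} need entropy $k\geq Cn^{1-\gamma}s^\gamma$ for
a small constant $\gamma>0$. For polynomially small error, Chattopadhyay and
Li \cite{CL16} lowered this to $s^{1.1}2^{\log^{0.51}n}$, and the main theorem
of Chattopadhyay and Goodman \cite{CG21} lowered it to $s\cdot\polylog(n)$.
Chattopadhyay and Liao \cite{CL22} later reached $2s+\polylog(n)$, and Li
\cite{Li23} reached $2s+O(\log n)$ for constant error.

Each of the last three results reduces the problem to a difficult extractor:
the affine extractor of Li \cite{Li16} in \cite{CG21}, and sumset extractors in
\cite{CL22,Li23}. These use correlation breakers based on alternating
extraction. For polynomially small error they also use a derandomized
Ajtai--Linial function \cite{AL93,CZ19,Mek17}, which was first analyzed under
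limited independence by means of Braverman's theorem \cite{Bra10}.

\subsection{Summary of our results}

We reprove the main theorem of \cite{CG21} without this machinery.

\begin{THM}[cf.\ {\cite[Theorem 1]{CG21}}]\label{thm:main}
There is a constant $C$ with the following property. If $n\geq3$, $s\geq1$ and
$s\log^Cn\leq k\leq n$, then space $s$ sources on $n$ bits with min-entropy
$k$ have an explicit extractor with error $1/n$ and output length
$m\geq\sqrt{k/s}$.
\end{THM}

As in \cite{CG21}, we pass through \emph{affine sources}, that is, uniform
distributions on affine subspaces of $\F_2^n$. So the proof has two parts.

\subsubsection{A reduction without recursion}

\begin{THM}\label{thm:reduction}
Every space $s$ source on $n$ bits with min-entropy $k>0$ is
$2^{-k/2}$-close to a convex combination of affine sources of dimension
\[
\Gamma=\left\lfloor\frac{k}{20\,(s+\log(2n/k))}\right\rfloor.
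\]
\end{THM}

This strengthens \cite[Theorem 2]{CG21}, whose denominator is the product of
$s$ and the logarithm. The proof there repeatedly bisects the program and
ranks the resulting slices by entropy. Ours cuts the walk in one pass, and
takes less than a page.

The closest earlier argument is that of Chattopadhyay and Liao
\cite[Lemmas 4.1 and 4.2]{CL22}, to whom we owe the idea of cutting at
\emph{stopping vertices}. They split off one piece at a time, and pay
$2s+2\log(n/\epsilon)$ bits of entropy per cut. That would be enough for
Theorem~\ref{thm:main}, but at error $2^{-\Omega(k)}$ it gives only a constant
number of pieces. With our rule the pieces have entropy by definition, so no
entropy loss has to be tracked.

\subsubsection{An elementary affine extractor}

Theorem~\ref{thm:reduction} and a citation of \cite{Li16} already give the
theorem as stated in \cite{CG21}. That citation, however, would contain most
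of the work. Our main contribution is a short proof of the result it supplies.

\begin{THM}[cf.\ \cite{Li16}]\label{thm:affine}
There is a constant $c$ such that for all sufficiently large $n$ and all
$m\geq1$, affine sources in $\F_2^n$ of dimension at least $m\log^cn$ have an
explicit extractor with error $1/(2n)$ and output length $m$.
\end{THM}

Apart from the standard facts in Section~\ref{sec:prelim}, everything we use is
proved below, including the seeded extractor. Our constants $c$ and $C$ are
very large. We do not recover the later bounds of \cite{CL22,Li23}, and we do
not treat the separate negligible-error results of \cite{CG21}.

\section{Overview of Techniques}

\subsection{The affine extractor}

We keep the outline of Chattopadhyay and Zuckerman \cite{CZ19} and Li
\cite{Li16}. From the source we compute one string for each of $\poly(n)$
\emph{players}. Apart from a few bad players, any $\polylog(n)$ of these
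strings are almost uniform and independent. We then combine the strings by a
rule that the bad players can rarely influence.

\paragraph{Few bad players}
The rank condenser of Gabizon and Raz \cite{GR08}, followed by Trevisan's
extractor \cite{Tre01,RRV02}, gives each player a short list of linear
functions of the source. A player is good if some entry of its list is uniform.
At most $n^2$ players are bad, and we take at least $n^8$ players. Each player
passes its entries through a correlation breaker and XORs the results. This use
of lists and XOR is due to Ben-Aroya, Doron and Ta-Shma \cite{BDT17}, and was
brought to affine sources by Chattopadhyay, Goodman and Liao \cite{CGL21}.

\paragraph{Breaking correlations}
A correlation breaker with advice \cite{Coh16,CGL16} makes a uniform entry
independent of other entries that carry different labels. Ours is a single
recurrence: use the current string as a seed to extract from the source, and
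cut the result to a short or a long length, as the label dictates. A long seed
has such a small failure probability that we can take a union bound over all
the short seeds of the other runs. Once gained, independence persists. Unequal
lengths and the preservation of independence are familiar themes
\cite{Li13,Coh16,CS16,CGL21}, and the conditioning on linear maps goes back to
Rao \cite{Rao09}. Our observation is that for affine sources this recurrence
needs nothing added to it. In particular, we never extract from a seed.

\paragraph{Electing a leader}
We place the players in a square grid, read a number from each string, and pick
the row whose smallest number is largest. The bad players are far fewer than
the rows, so the ideal case is settled by symmetry. The relevant events are
differences of read-once CNFs, and so inclusion--exclusion handles limited
independence, as in \cite{EGLNV98,DETT10}. The rule is a many-valued form of
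the tribes function \cite{BL85}, and is similar in spirit to Feige's lightest
bin \cite{Fei99}. The closest simplification we know is that of Ivanov and
Viola \cite{IV24}, who analyze Ajtai--Linial functions on biased bits using
expander walks and Janson's inequality. Such functions can resist much larger
coalitions than we need to.

\subsection{The reduction}

We cut the walk as soon as the current piece, given its endpoints, has one bit
of min-entropy. Each such piece supplies one dimension. One step before a cut,
the piece could still be guessed with probability more than $1/2$. So if there
are few cuts, a short description lets us guess the whole output. For a source
of high min-entropy this can happen only rarely.

\paragraph{Organization}
We work from the bottom up. Section~\ref{sec:cb} gives the correlation breaker
and Section~\ref{sec:elect} the election. Section~\ref{sec:affine} combines
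them to prove Theorem~\ref{thm:affine}. Section~\ref{sec:reduction}, which can
be read first, proves Theorems~\ref{thm:main} and~\ref{thm:reduction}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation}
Logarithms are in base $2$, and $\U_m$ is a uniform $m$-bit string independent
of everything else. We identify $x\in\F_2^n$ with the polynomial
$x(T)=\sum_{i=1}^nx_iT^{i-1}$. Linear maps and dimensions are over $\F_2$. The
field $\F_{2^h}$ can be constructed deterministically in time $\poly(h)$
\cite{Sho90}, and we identify it with $\F_2^h$ as a vector space.

\paragraph{Discrete probability}
We use the Bonferroni inequalities in this form: if the inclusion--exclusion
formula is stopped just before the $r$-fold intersections, the error is at most
the sum of the probabilities of the $r$-fold intersections. We also use the
following two facts.

\begin{fact}[see \cite{Vad12}]\label{fact:flat}
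A source with min-entropy at least $1$ is a convex combination of uniform
distributions on two distinct strings.
\end{fact}

\begin{fact}\label{fact:affine}
Let $\X$ be uniform on a coset of a subspace $V\subseteq\F_2^n$, and let
$A:\F_2^n\to\F_2^m$ be linear. Then $A(\X)$ is uniform if and only if
$A(V)=\F_2^m$. Given any value of $A(\X)$, the source is uniform on a coset of
$V\cap\ker A$, which has dimension at least $\dim V-m$.
\end{fact}

\section{Correlation breakers via short and long seeds}\label{sec:cb}

The goal of this section is the following lemma.

\begin{lemma}[Correlation breaker]\label{lem:cb}
Let $n,h,t,R,b$ be positive integers, let $a=4h^2$, and suppose
$b\geq4(h+ta)^2$. There is a function
$\CB:\F_2^n\times\F_2^a\times\zo^R\to\F_2^b$, computable in time
$\poly(n,b,R)$, with the following property.

Let $\X$ be an affine source of dimension at least $(2R+6)tb$. For some
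$t'\leq t$, let $A^1,\dots,A^{t'}:\F_2^n\to\F_2^a$ be linear, let
$w^1,\dots,w^{t'}\in\zo^R$ be distinct, and put $\Z^i=\CB(\X,A^i(\X),w^i)$. If
$A^1(\X)$ is uniform, then $(\Z^1,\Z^2,\dots,\Z^{t'})$ is
$(2R+1)bn2^{-h}$-close to $(\U_b,\Z^2,\dots,\Z^{t'})$.
\end{lemma}

\subsection{A seeded extractor for subspaces}

We use Trevisan's extractor \cite{Tre01}, with the weak designs of Raz,
Reingold and Vadhan \cite{RRV02} and the code of \cite{AGHP92}. On subspaces,
its analysis is a dimension count.

\begin{lemma}\label{lem:seeded}
For all positive integers $n,m,h,g$ there are linear maps
$E_y:\F_2^n\to\F_2^m$, indexed by $y\in\zo^{2hg}$ and computable in time
$\poly(n,m,h,g)$, such that every subspace $V$ with $\dim V\geq me^{2h/g}+h$
satisfies
\[
\Pr_y[E_y(V)\neq\F_2^m]\leq mn2^{-h}.
\]
\end{lemma}

\begin{proof}
Split the positions of $y$ into $2h$ blocks of size $g$. Choose sets
$S_1,\dots,S_m$ in turn, each with one position from every block, such that
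$\sum_{j<i}2^{|S_i\cap S_j|}\leq me^{2h/g}$. For a random $S_i$ this sum has
expectation $(i-1)(1+1/g)^{2h}$, so the method of conditional expectations
finds $S_i$ efficiently. For $z=(\alpha,\beta)\in\F_{2^h}\times\F_2^h$, define
the linear form $f_z(x)=\langle\beta,x(\alpha)\rangle$. The $i$th coordinate of
$E_y$ is the form $f_z$ with $z=y|_{S_i}$.

If $E_y(V)\neq\F_2^m$, then for some $i$ the $i$th form agrees on $V$ with a
linear combination of the earlier ones. Fix $i$ and the bits of $y$ outside
$S_i$. As $z=y|_{S_i}$ varies, at most $me^{2h/g}$ different forms occur in the
earlier coordinates. Their common kernel $V'$ in $V$ thus has dimension at
least $h$, and the event in question forces $f_z$ to vanish on $V'$. For
uniform $v\in V'$,
\[
\Pr_z[f_z\text{ vanishes on }V']=\E_{z,v}(-1)^{f_z(v)}
=\Pr_{\alpha,v}[v(\alpha)=0]\leq2^{-h}+(n-1)2^{-h}.
\]
Now sum over $i$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cb}}

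\paragraph{Construction}
Call a string \emph{short} if it has $a$ bits and \emph{long} if it has $b$
bits. Put $\delta=bn2^{-h}$ and $h'=h+ta$. Apply Lemma~\ref{lem:seeded} with
parameters $(n,b,h,2h)$ for short seeds, and with $(n,b,h',2h')$ for long
seeds, ignoring surplus seed bits. This defines $E_y:\F_2^n\to\F_2^b$ for both
kinds of $y$, and every subspace $W$ of dimension at least $4b$ satisfies
\begin{equation}\label{eq:seeds}
\Pr_{y\text{ short}}[E_y(W)\neq\F_2^b]\leq\delta,\qquad
\Pr_{y\text{ long}}[E_y(W)\neq\F_2^b]\leq2^{-ta}\delta.
\end{equation}
Turn the label $w$ into lengths $\ell_1,\dots,\ell_{2R+1}$ by writing $a,b$ for
each $0$, writing $b,a$ for each $1$, and appending a final $b$. Then set
\[
y_j=\text{the first $\ell_j$ bits of }E_{y_{j-1}}(x),\qquad
\CB(x,y_0,w)=y_{2R+1}.
\]

\paragraph{Analysis}
Let $\X$ be uniform on a coset of $V$. In round $j=0,\dots,2R+1$, run $i$
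computes a string $\Y^i_j=A^i_j(\X)$. Here $A^i_0=A^i$, and for $j\geq1$ the
linear map $A^i_j$ is determined by $\Y^i_{j-1}$. Let $\Hist_j$ be the list of
all strings computed by all runs before round $j$. Let $I_j$ be the set of runs
that, in some round before $j$, had a short string while run $1$ had a long
one. This set depends only on the labels. Define
\[
V_j=V\cap\bigcap_{j'<j}\ \bigcap_{i\leq t'}\ker A^i_{j'},\qquad
W_j=V_j\cap\bigcap_{i\in I_j}\ker A^i_j.
\]
Each of the $2R+2$ rounds imposes at most $tb$ linear constraints, so
$\dim W_j\geq4b$ always. Note that $\Hist_j$ determines all the maps of rounds
$0,\dots,j$, and hence both $W_j$ and $V_{j+1}$.

Say that round $j$ \emph{succeeds} if the restriction of $A^1_j$ to $W_j$ is
surjective. This event is determined by $\Hist_j$. Given $\Hist_j$ and
$(\Y^i_j)_{i\in I_j}$, the source is uniform on a coset of $W_j$, by
Fact~\ref{fact:affine} applied round by round. Therefore:
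\begin{equation}\label{eq:success}
\text{if round $j$ succeeds, then $\Y^1_j$ is uniform given $\Hist_j$ and
$(\Y^i_j)_{i\in I_j}$.}
\end{equation}

Round $0$ succeeds because $W_0=V$ and $A^1(\X)$ is uniform. Now let
$j\leq2R$. Fix a value of $\Hist_j$ for which round $j$ succeeds, and fix
$(\Y^i_j)_{i\in I_j}$. The seed $y=\Y^1_j$ is then uniform, and $W_{j+1}$
depends only on the strings $\Y^i_j$ with $i\in I_{j+1}\setminus I_j$.
\begin{itemize}
\item If $y$ is short, there are no such strings, so $W_{j+1}$ is fixed.
\item If $y$ is long, all these strings are short, so $W_{j+1}$ has at most
$2^{ta}$ possible values.
\end{itemize}
Round $j+1$ can fail only if $E_y(W)\neq\F_2^b$ for some possible value $W$ of
$W_{j+1}$. By \eqref{eq:seeds} and a union bound, this has probability at most
$\delta$ in both cases.

Hence the last round succeeds except with probability $(2R+1)\delta$. The
labels are distinct, so $I_{2R+1}=\{2,\dots,t'\}$, and \eqref{eq:success}
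gives the lemma.\qed

\section{Leader election via the largest minimum}\label{sec:elect}

Let $M=2^\ell$, and arrange $M^2$ players in an $M\times M$ grid. Each player
$p$ holds a string $Z_p$ of length $b\geq5\ell+m$. Its first $5\ell$ bits, read
as an integer, are the player's \emph{key}, and the next $m$ bits are its
\emph{payload}. The \emph{score} of a row is its smallest key. The row with the
largest score wins, with ties going to the earliest row. The function $\Elect$
outputs the payload of the first player of the winning row.

\begin{lemma}[Election]\label{lem:elect}
Let $\ell$ be sufficiently large, and let $\Z=(\Z_p)_p$ be random. Suppose that
all but at most $q$ players are designated good, and that the strings of any
set of at most $\ell^4$ good players are jointly $2^{-\ell^6}$-close to
uniform. Then $\Elect(\Z)$ is $(2q+2)/M$-close to $\U_m$.
\end{lemma}

We first recall an estimate of Even, Goldreich, Luby, Nisan and
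Veli\v{c}kovi\'{c} \cite{EGLNV98}, with its proof.

\begin{lemma}\label{lem:ie}
Let $B_1,\dots,B_N$ be events, let $p_1,\dots,p_N\in[0,1]$, and let $r\geq1$ be
an integer. Suppose $|\Pr[\bigcap_{i\in S}B_i]-\prod_{i\in S}p_i|\leq\delta$
whenever $1\leq|S|\leq r$. Then
\[
\Big|\Pr[\text{no $B_i$ occurs}]-\prod_i(1-p_i)\Big|\leq5e^{-r/6}+N^r\delta.
\]
\end{lemma}

\begin{proof}
Suppose first that $\sum_ip_i\leq r/6$. Then
$\sum_{|S|=r}\prod_{i\in S}p_i\leq(r/6)^r/r!\leq2^{-r}$. Apply the Bonferroni
inequalities to the $B_i$, and to independent events with probabilities $p_i$.
There are at most $N^r$ sets with $1\leq|S|\leq r$, so the difference is at
most $2\cdot2^{-r}+N^r\delta$.

Otherwise, take the longest prefix of the $p_i$ with sum at most $r/6$. Its sum
exceeds $r/6-1$, so its product $\prod(1-p_i)$ is at most $e^{1-r/6}$. Passing
to the prefix can only increase the two quantities being compared. By the first
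case, both lie between $0$ and $e^{1-r/6}+2\cdot2^{-r}+N^r\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elect}]
We may assume $q<M$. Fix a set $P\subseteq\zo^m$ of density $\mu$. It suffices
to show that $\Pr[\Elect(\Z)\in P]\geq\mu-(2q+2)/M$. For each row $i$ with no
bad player and each key value $\theta$, let $F_{i,\theta}$ be the event that
\begin{quote}
row $i$ has score $\theta$, its first payload lies in $P$, and every other row
contains a good player with key less than $\theta$.
\end{quote}
There are at most $M^6$ such events. They are disjoint, they involve only good
players, and each implies $\Elect(\Z)\in P$.

\emph{The ideal case.} Suppose that all $M^2$ strings are uniform and
independent. The keys are distinct except with probability $1/M$. Given that
they are, symmetry shows that each row wins with probability $1/M$, and that
each player has the smallest key of its row with probability $1/M$. So except
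with probability $(2q+1)/M$, the keys are distinct, the winning row has no bad
player, and every row has its smallest key at a good player. In that case some
$F_{i,\theta}$ occurs as soon as the output lies in $P$. The payloads are
independent of the keys, so the ideal probabilities of the $F_{i,\theta}$ sum
to at least $\mu-(2q+1)/M$.

\emph{The real case.} Write ``score $\theta$'' as ``all keys at least
$\theta$'' minus ``all keys at least $\theta+1$''. This expresses
$\Pr[F_{i,\theta}]$ as the difference of the probabilities of two read-once
CNFs. By this we mean an AND of clauses, each an OR of conditions on single
good players, in which no player appears twice. (Each player of row $i$ forms
its own clause, and the first player's condition includes the payload test.)

Fix such a CNF, and apply Lemma~\ref{lem:ie} twice, with the $p_i$ equal to the
ideal probabilities. First take any set of clauses, and apply it with
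$r=\ell^4$ to the conditions in these clauses. The probability that all these
clauses are false is then within
\[
\delta'=5e^{-\ell^4/6}+M^{2\ell^4}2^{-\ell^6}=2^{-\Omega(\ell^4)}
\]
of the product of their ideal probabilities of being false. So we may apply the
lemma with $r=\ell^2$ to the events ``clause $j$ is false''. The probability of
the CNF is then within $5e^{-\ell^2/6}+M^{2\ell^2}\delta'=2^{-\Omega(\ell^2)}$
of its ideal value. Over all the CNFs, of which there are at most $2M^6$, these
errors total at most $1/M$.
\end{proof}

\section{Extractors for affine sources via correlation breakers and elections}
\label{sec:affine}

To prove Theorem~\ref{thm:affine}, it remains to give almost every player a
uniform seed. We use the rank condenser of Gabizon and Raz \cite{GR08}, whose
number of bad seeds does not grow with the field.

\begin{lemma}[\cite{GR08}]\label{lem:rank}
For $\alpha\in\F_{2^d}$, define the linear map $G_\alpha:\F_2^n\to\F_2^{dr}$ by
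$G_\alpha(x)=(x(\alpha),x(\alpha^2),\dots,x(\alpha^r))$. If $\dim V\geq r$,
then $\dim G_\alpha(V)\geq r$ for all but at most $nr^2$ values of $\alpha$.
\end{lemma}

\begin{proof}
By Gaussian elimination, $V$ contains nonzero $v_1,\dots,v_r$ with degrees
$d_1<\dots<d_r<n$. In $\det(v_i(T^j))_{i,j\leq r}$, the term of a permutation
$\pi$ has degree $\sum_id_i\pi(i)$. By the rearrangement inequality, only the
identity maximizes this. So the determinant is a nonzero polynomial of degree
at most $nr^2$. If $\alpha$ is not a root, the vectors $G_\alpha(v_i)$ are
independent over $\F_{2^d}$, and hence over $\F_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Put $\ell=4\lceil\log n\rceil$, $M=2^\ell$, $h=\ell^7$ and $a=4h^2$. The $M^2$
players are the elements $\alpha$ of $\F_{2^{2\ell}}$.

\emph{Construction.} Take $G_\alpha$ from Lemma~\ref{lem:rank} with $r=a^2$.
Its output has $2\ell a^2\leq a^3$ bits. Put $h_0=\lceil5\log a\rceil$, and
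take maps $E'_y$ from Lemma~\ref{lem:seeded} with parameters
$(2\ell a^2,a,h_0,20)$. There are $D=2^{40h_0}=\polylog(n)$ seeds $y$. Take
$\CB$ from Lemma~\ref{lem:cb} with
\[
t=\ell^4D,\qquad R=2\ell+40h_0,\qquad b=m+4(h+ta)^2.
\]
Since $h,a,t,R$ are polylogarithmic in $n$, the dimension $(2R+6)tb$ that it
requires is at most $m\log^cn$ for a suitable constant $c$. We may assume
$m\log^cn\leq n$, so $b\leq n$. Define
\[
Z_\alpha(x)=\bigoplus_y\CB\big(x,\ E'_y(G_\alpha(x)),\ (\alpha,y)\big),\qquad
\Ext(x)=\Elect\big((Z_\alpha(x))_\alpha\big).
\]
This makes $M^2D$ calls to $\CB$, so it takes time $\poly(n)$.

\emph{Analysis.} Let $\X$ be uniform on a coset of $V$, where
$\dim V\geq m\log^cn\geq a^2$. Call $\alpha$ good if $\dim G_\alpha(V)\geq a^2$.
By Lemma~\ref{lem:rank}, at most $na^4\leq n^2$ players are bad. The maps
$E'_y$ require dimension $ae^{h_0/10}+h_0=O(a^{1.73})$, which is below $a^2$,
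and they fail with probability at most $a^42^{-h_0}<1$. So each good $\alpha$
has a seed $y_\alpha$ for which $E'_{y_\alpha}(G_\alpha(\X))$ is uniform.

Let $S$ be a set of at most $\ell^4$ good players, and let $\alpha\in S$. The
players of $S$ make at most $t$ calls to $\CB$, all with distinct labels. Apply
Lemma~\ref{lem:cb} to these calls, with $(\alpha,y_\alpha)$ as the first. Up to
error $\epsilon=(2R+1)bn2^{-h}$, that call is uniform and independent of the
others. So, up to the same error, $Z_\alpha(\X)$ is uniform and independent of
the strings of the other players of $S$. Replacing these strings by uniform
ones, one at a time, shows that their joint distance from uniform is at most
\[
\ell^4\epsilon\leq2^{O(\ell)-\ell^7}\leq2^{-\ell^6}.
\]
By Lemma~\ref{lem:elect}, the error of $\Ext$ is at most
$(2n^2+2)/n^4\leq1/(2n)$.
\end{proof}

\section{A one-pass reduction from small-space sources to affine sources}
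\label{sec:reduction}

We first deduce the main theorem from the reduction, and then prove the
reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be as in Theorem~\ref{thm:affine}. Take $C\geq2c+4$ so large that the
conditions $n\geq3$ and $n\geq\log^Cn$ force $n$ to be sufficiently large. Put
$m=\lceil\sqrt{k/s}\rceil$. Since $\sqrt{k/s}\geq\log^{c+2}n$, the dimension in
Theorem~\ref{thm:reduction} satisfies
\[
\Gamma\geq\left\lfloor\frac{k}{40s\log n}\right\rfloor\geq m\log^cn.
\]
Taking convex combinations of sources does not increase the error of an
extractor. So the extractor of Theorem~\ref{thm:affine} has error at most
$1/(2n)+2^{-k/2}\leq1/n$ on our source.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\X$ be the source. We may assume $\Gamma\geq1$. Merge parallel edges that
carry the same bit, so that at most $2^{2s+1}$ edges leave each layer.

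\emph{The cuts.} For each vertex $u$ we define a set $\Stop(u)$ of later
vertices, one layer at a time. Start a walk at $u$, and condition it on
reaching $v$ with no vertex of $\Stop(u)$ strictly in between. (Ignore $v$ if
this has probability zero.) Let $\X_{u,v}$ be the output of this walk from $u$
to $v$, and declare
\[
v\in\Stop(u)\iff H_\infty(\X_{u,v})\geq1.
\]
Now consider the walk that generates $\X$. Let $u_0$ be its start, and let
$u_i$ be its first vertex after $u_{i-1}$ that lies in $\Stop(u_{i-1})$ or in
the last layer. This cuts the walk into a random number $r$ of pieces.

\emph{Many pieces give affine sources.} Condition on a sequence
$(u_1,\dots,u_r)$ with $r>\Gamma$. This constrains each piece separately, and
the probability of a path is a product over its edges. So the pieces are
independent, and the $i$th has output distributed as $\X_{u_{i-1},u_i}$. The
first $\Gamma$ outputs have min-entropy at least $1$, by the definition of
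$\Stop$. As in \cite{CGGL20,CG21}, decompose each of them by
Fact~\ref{fact:flat}, and fix the remaining outputs. Two distinct strings form
an affine line over $\F_2$. So every resulting source is uniform on a product
of $\Gamma$ lines and a point, which is an affine subspace of dimension
$\Gamma$.

\emph{Few pieces are unlikely.} It remains to show that
$\Pr[r\leq\Gamma]\leq2^{-k/2}$. This time, condition on the list
$\tau=(e_1,\dots,e_r)$ of the last edges of the pieces. The pieces are again
independent. If $v_i$ is the tail of $e_i$, the $i$th output is
$\X_{u_{i-1},v_i}$ followed by a fixed bit, where $\X_{u,u}$ is the empty
string. The walk did not stop at $v_i$, so $v_i\notin\Stop(u_{i-1})$, and this
output takes some value with probability more than $1/2$. Hence $\X$ takes some
value with conditional probability at least $2^{-r}$. Since
$H_\infty(\X)\geq k$, this gives $\Pr[\tau]\leq2^{r-k}$.

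A list $\tau$ is specified by $r$ layers and one edge leaving each. Therefore
\[
\Pr[r\leq\Gamma]\leq\sum_{j\leq\Gamma}\binom nj2^{(2s+1)j}\,2^{j-k}
\leq2^{\Gamma(2s+2+\log(en/\Gamma))-k}.
\]
Put $\lambda=s+\log(2n/k)\geq1$. The function $x\mapsto x(2s+2+\log(en/x))$ is
increasing on $(0,n]$, and $\Gamma\leq k/(20\lambda)$. So its value at $\Gamma$
is at most
\[
\frac{k}{20\lambda}\Big(2s+2+\log\frac nk+\log(20e\lambda)\Big)
\leq\frac{k}{20\lambda}(2\lambda+7\lambda)\leq\frac k2.\qedhere
\]
\end{proof}

\section{Future directions}

The election is the only step above whose error is not negligible. The
reduction is the only step that loses a factor of $s$. Each suggests a question.

\begin{problem}
Can the election be replaced by a step with error $n^{-\omega(1)}$? It may help
that the affine sources of Section~\ref{sec:reduction} have bases supported on
disjoint intervals.
\end{problem}

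\begin{problem}
Does the bound $k\geq2s+\polylog(n)$ of \cite{CL22} have an equally elementary
proof?
\end{problem}

\end{document}
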